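\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\bP}{\mathbb P}
\newcommand{\bA}{\mathbb A}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Proj}{Proj}

\title{Weighted Projective Degenerations of $\mathbb P^n$ Beyond Cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a new infinite family of weighted projective $\Q$-Gorenstein degenerations of $\bP^n$ for every $n\ge4$, using a cluster structure on $\bP^4$. In dimension four, all but three of its members lie outside the reach of the cone constructions of DeVleming, Li and Torres. We also prove a converse to their main theorem in every dimension $n\ge 3$: their two families are exactly the weighted projective degenerations whose singular components meet pairwise in codimension three. This classifies all weighted projective degenerations of $\bP^n$ with a weight equal to $1$.
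\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns the weighted projective spaces that occur as limits of $\bP^n_\C$. A \emph{$\Q$-Gorenstein smoothing} of $X$ to $\bP^n$ is a flat projective family $\cX$ over a smooth pointed curve, with special fiber $X$ and general fiber $\bP^n$, such that $K_{\cX}$ is $\Q$-Cartier. When one exists, we call $X$ a \emph{degeneration} of $\bP^n$.

In dimension two, Hacking and Prokhorov \cite{HP} showed that the weighted projective degenerations are the planes $\bP(a^2,b^2,c^2)$ with $a^2+b^2+c^2=3abc$. DeVleming, Li and Torres obtained examples in all dimensions by taking cones. Below, a subscript on a weight records its multiplicity.

\begin{theorem}[{\cite[Theorem 1.6]{DLT}}]\label{thm:DLT}
The following well-formed weighted projective spaces are degenerations of $\bP^n$:
\begin{enumerate}
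\item $\bP(a^2,b^2,c^2,(abc)_{n-2})$, where $a^2+b^2+c^2=3abc$ and $n\ge2$;
\item $\bP(a^2,b^2,2c^2,4abc,(2abc)_{n-3})$, where $a^2+b^2+2c^2=4abc$ and $n\ge3$.
\end{enumerate}
\end{theorem}

For $n=3$, DeVleming conjectured that there are no others \cite[Conjecture 4.64]{DeV}. For $n=4$, two further examples appear in \cite[Theorem 1.9]{DLT}, namely $\bP(2,3,3,4,18)$ and $\bP(2,12,21,49,126)$. These are cones over degenerations of a cubic threefold.

The cone constructions of \cite[Section 3]{DLT} always append a weight that is a multiple of the mean of the weights. So all the examples above with $n\ge3$ have such a weight, and DeVleming's conjecture predicts that this is forced when $n=3$. Our first result shows that it fails infinitely often when $n=4$.

\begin{theorem}\label{thm:main}
Let $a,b,c,d$ be positive integers with
\begin{equation}\label{eq:main}
ad-bc=1,\qquad (a+c)(b+d)=6bc .
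\end{equation}
Then for every $n\ge4$ the weighted projective space
\[
X=\bP\bigl(bc^2d,\ cd,\ a^2d^2,\ ab,\ ab^2c,\ (abcd)_{n-4}\bigr)
\]
is well-formed and admits a $\Q$-Gorenstein smoothing to $\bP^n$. If $a,b,c,d>1$, then in addition:
\begin{enumerate}
\item the singular locus of $X$ has four irreducible components;
\item for $n=4$, no nonempty proper subset of the weights has sum divisible by their mean $abcd$.
\end{enumerate}
\end{theorem}

The weighted projective degenerations in \cite{DLT} have at most three singular components, so (1) distinguishes $X$ from all of them. Up to reversal, the solutions of \eqref{eq:main} are the quadruples of consecutive terms of the infinite sequence $1,1,1,2,3,7,11,26,41,97,\dots$. The first fourfolds are as follows.
\[
\begin{array}{c|l}
(a,b,c,d)&X\\ \hline
(1,1,1,2)&\bP(1,1,2,2,4)\\
(1,1,2,3)&\bP(1,2,6,9,12)\\
(1,2,3,7)&\bP(2,12,21,49,126)\\
(2,3,7,11)&\bP(6,77,126,484,1617)\\
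(3,7,11,26)&\bP(21,286,1617,6084,22022)
\end{array}
\]
Thus the series begins with one member of each family in Theorem \ref{thm:DLT} and one of the two isolated examples of \cite{DLT}. All later members satisfy (1) and (2).

Our second result identifies exactly which degenerations Theorem \ref{thm:DLT} accounts for.

\begin{theorem}\label{thm:converse}
Let $X$ be a well-formed weighted projective space of dimension $n\ge3$. The following are equivalent:
\begin{enumerate}
\item $X$ is one of the spaces in Theorem \ref{thm:DLT};
\item $X$ is a degeneration of $\bP^n$, and any two distinct irreducible components of its singular locus meet in dimension $n-3$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:one}
For $n\ge3$, a well-formed space $\bP(1,a_1,\dots,a_n)$ is a degeneration of $\bP^n$ if and only if it is one of
\begin{enumerate}
\item $\bP(1,b^2,c^2,(bc)_{n-2})$, where $1+b^2+c^2=3bc$;
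\item $\bP(1,b^2,2c^2,4bc,(2bc)_{n-3})$, where $1+b^2+2c^2=4bc$.
\end{enumerate}
\end{corollary}

The closest earlier result is due to Chen and Lee \cite[Theorem 1.1]{CL}. They prove the case $n=3$ of Corollary \ref{cor:one} assuming that $a_1=\gcd(a_1,a_2)^2$ and that the singularities in codimension two are of type $A$.

To prove Theorem \ref{thm:main}, we construct valuations on $\C[z_0,\dots,z_4]$ whose associated graded rings are the section rings of the fourfolds above. The valuations come from a variant of the $A_2$ Q-system, whose cluster interpretation is due to Kedem \cite{Ked}. The passage from valuations to toric degenerations follows Anderson \cite{And}, and the use of cluster charts for this purpose goes back to Gross, Hacking, Keel and Kontsevich \cite{GHKK}. Theorem \ref{thm:converse} combines a variant of Schlessinger's rigidity argument \cite{Sch} with estimates derived from the Hilbert function.

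\begin{remark}
We do not obtain a complete classification. For instance, $\bP(2,3,3,4,18)$ lies in none of the three infinite families. For $n=3$, Theorem \ref{thm:converse} does not address spaces with two disjoint singular curves.
\end{remark}

\subsection{Applications}
In Section \ref{sec:app} we show that the spaces in Theorem \ref{thm:main} are special degenerations in the sense of K-stability. We also determine which of them are Gorenstein, and obtain smoothings of five-dimensional cyclic quotient singularities.

\section{Preliminaries}

\subsection{Weighted projective spaces}
All weighted projective spaces $X=\bP(a_0,\dots,a_n)$ are assumed well-formed, meaning that any $n$ of the weights have no common factor. The singular locus is the union, over all primes $p$, of the strata $\{x_i=0 \text{ whenever } p\nmid a_i\}$. Put
\[
m=\frac{a_0+\dots+a_n}{n+1},\qquad \delta_i=\frac{a_i}{m}.
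\]
If $X$ is a degeneration of $\bP^n$, then $m\in\Z$ and $m^n=a_0\cdots a_n$ \cite[Propositions 2.7 and 2.20]{DLT}. Whenever $m\in\Z$, we write
\[
R(X)=\bigoplus_{k\ge0}H^0(X,\cO_X(km)),
\]
so that $X=\Proj R(X)$. If $x_i$ is given degree $\delta_i$, this ring is spanned by the monomials of integral degree.

\subsection{The Diophantine equations}
Let $s_i=2$ for even $i$ and $s_i=3$ for odd $i$. Define $(d_i)_{i\in\Z}$ by
\begin{equation}\label{eq:rec}
d_0=d_1=1,\qquad d_{i-1}+d_{i+1}=s_id_i .
\end{equation}
Then $d_{-i}=d_i>0$, and $(d_i)_{i\ge-1}$ is the sequence in the introduction.

\begin{lemma}\label{lem:sol}
The positive solutions of \eqref{eq:main} are the quadruples $(d_k,d_{k+1},d_{k+2},d_{k+3})$ with $k\in\Z$. The entries of a solution are pairwise coprime.
\end{lemma}

\begin{proof}
The recurrence gives $d_{i+1}(d_{i+2}+d_{i+4})=d_{i+3}(d_i+d_{i+2})$. Hence $d_id_{i+3}-d_{i+1}d_{i+2}$ is independent of $i$, and it equals $1$. The second equation follows from $s_is_{i+1}=6$.

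Conversely, take a solution. By the first equation, $ad$ is coprime to $bc$. The second then gives $a+c=pb$ and $b+d=qc$ for integers with $pq=6$, and the first becomes
\[
6bc-pb^2-qc^2=1.
\]
Reducing modulo $3$ shows that $\{p,q\}=\{2,3\}$, and clearly $\gcd(b,c)=1$. Since $ab+ad+cd=5bc$, a common prime factor of $a$ and $d$ could only be $5$. It would give $pb^2\equiv-1\pmod5$, which is impossible.

Extend $a,b,c,d$ in both directions by the linear recurrence. The identity $d_id_{i+3}=d_{i+1}d_{i+2}+1$ holds for this sequence as well, so its terms are positive. Let $y$ be a smallest term and $x\le x'$ its neighbors. If $x+x'=2y$, then $x=y$, and both are $1$ by coprimality. If $x+x'=3y$, then $3y^2+1=2xx'\ge4y^2$, so again $x=y=1$. The sequence is therefore a shift of \eqref{eq:rec}.
\end{proof}

For $(a,b,c,d)=(d_k,\dots,d_{k+3})$ we write $p=s_{k+1}$, $q=s_k$, $a'=d_{k-1}$ and $d'=d_{k+4}$. Thus
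\begin{equation}\label{eq:lin}
a'+b=qa,\qquad a+c=pb,\qquad b+d=qc,\qquad c+d'=pd .
\end{equation}
Let $X_k=\bP(bc^2d,cd,a^2d^2,ab,ab^2c)$. Dividing its weights by $abcd$ gives
\begin{equation}\label{eq:delta}
(\delta_0,\dots,\delta_4)=\Bigl(\frac ca,\ \frac1{ab},\ \frac{ad}{bc},\ \frac1{cd},\ \frac bd\Bigr),
\qquad \delta_0+\delta_1=\frac db,\qquad \delta_3+\delta_4=\frac ac .
\end{equation}
The five numbers add up to $(cd+ad+ab)/bc=5$, so indeed $m=abcd$.

Modulo each of $a,b,c,d$, three weights vanish and the other two are units with sum zero. It follows that $X_k$ is well-formed. It also follows that $R(X_k)$ is the semigroup ring of $\Gamma=\Lambda\cap\Z_{\ge0}^5$, where
\begin{equation}\label{eq:lattice}
\Lambda=\{v\in\Z^5:\ a\mid v_0-v_1,\quad b\mid v_1-v_2,\quad c\mid v_2-v_3,\quad d\mid v_3-v_4\}.
\end{equation}

\begin{lemma}\label{lem:hilb}
The Hilbert series of $R(X_k)$ is $(1-t)^{-5}$ for every $k$.
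\end{lemma}

\begin{proof}
The ring $R(X_{-1})=\C[x_0,x_1,x_2,x_3^2,x_3x_4,x_4^2]$ has five generators of degree $1$, one generator of degree $2$, and one relation of degree $2$. So it suffices to show that $R(X_k)$ and $R(X_{k+1})$ have the same Hilbert series. Denote the coordinates on $X_{k+1}$ by $y_i$, and consider
\[
A=\C[x_0^a,x_0x_1,x_1^a,x_2^c,x_2x_3,x_3^c,x_4],\qquad
A'=\C[y_0,y_1^c,y_1y_2,y_2^c,y_3^{d'},y_3y_4,y_4^{d'}].
\]
Grade both by $\Q\times\Z/b\times\Z/d$, giving $x^v$ the degree $(\deg x^v,v_1-v_2,v_3-v_4)$ and $y^v$ the degree $(\deg y^v,v_0-v_1,v_2-v_3)$. By \eqref{eq:lattice}, the parts on which the last two entries vanish are $R(X_k)$ and $R(X_{k+1})$.

Each of $A$ and $A'$ is a complete intersection with two relations. By \eqref{eq:lin} and \eqref{eq:delta}, six of their generators match:
\[
\begin{array}{c|c|l}
A&A'&\text{degree}\\ \hline
x_0^a&y_4^{d'}&(c,\,0,\,0)\\
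x_0x_1&y_0&(d/b,\,1,\,0)\\
x_1^a&y_1^c&(1/b,\,a,\,0)\\
x_2x_3&y_1y_2&(5-d/b-b/d,\,-1,\,1)\\
x_3^c&y_3^{d'}&(1/d,\,0,\,c)\\
x_4&y_3y_4&(b/d,\,0,\,-1)
\end{array}
\]
The seventh generator $x_2^c$ of $A$ has the same degree as the relation $x_0^a\cdot x_1^a=(x_0x_1)^a$, so their factors in the Hilbert series cancel. The same holds in $A'$ for $y_2^c$ and the relation $y_3^{d'}\cdot y_4^{d'}=(y_3y_4)^{d'}$. The remaining relations have the degrees of $(x_2x_3)^c$ and $(y_1y_2)^c$, which agree. Hence $A$ and $A'$ have the same multigraded Hilbert series.
\end{proof}

\subsection{Cluster algebras}
We only need seeds of rank four with one frozen variable $w$. Such a seed consists of free generators $(Y_1,\dots,Y_4,Y_5=w)$ of a field of rational functions and a $5\times4$ integer matrix $(b_{ij})$ whose top square block is skew-symmetrizable. The set $\{Y_1,\dots,Y_4\}$ is its \emph{cluster}. Mutation at $l\le4$ replaces $Y_l$ by
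\[
Y_l^{-1}\Bigl(\prod_{b_{il}>0}Y_i^{b_{il}}+\prod_{b_{il}<0}Y_i^{-b_{il}}\Bigr).
\]
It negates row $l$ and column $l$, and adds $\operatorname{sgn}(b_{il})\max(b_{il}b_{lj},0)$ to every other entry $b_{ij}$. An element is \emph{Laurent} in a seed if it lies in $\Z[Y_1^{\pm1},\dots,Y_5^{\pm1}]$.

\begin{theorem}\label{thm:cluster}
Consider all seeds obtained from a given seed by mutations.
\begin{enumerate}
\item \cite[Theorem 3.1]{FZ} Every variable of every seed is Laurent in every seed.
\item \cite[Corollary 1.9]{BFZ} If the matrix has rank $4$, then an element that is Laurent in one seed and in its four mutations is Laurent in every seed.
\end{enumerate}
\end{theorem}

\section{A cluster structure on $\bP^4$}

Let $F=\C(P_0,Q_0,P_1,Q_1,w)$. Define $P_i,Q_i\in F$ for all $i\in\Z$ by
\begin{equation}\label{eq:system}
P_{i-1}P_{i+1}=P_i^{s_i}+Q_i,\qquad
Q_{i-1}Q_{i+1}=Q_i^{s_{i+1}}+P_iw^{d_i}.
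\end{equation}
These relations are homogeneous for
\[
\deg P_i=d_i,\qquad \deg Q_i=s_id_i,\qquad \deg w=5.
\]
Let $\Sigma_i$ be the tuple $(P_i,Q_i,P_{i+1},Q_{i+1},w)$ together with the matrix
\[
B_i=\begin{pmatrix}0&0&-s&1\\0&0&1&-t\\t&-1&0&0\\-1&s&0&0\\0&-d_{i+1}&0&d_i\end{pmatrix},
\qquad s=s_i,\quad t=s_{i+1}.
\]

\begin{lemma}\label{lem:seeds}
The $\Sigma_i$ are mutation equivalent seeds, and $B_i$ has rank $4$. The four mutations of $\Sigma_i$ replace $P_i,Q_i,P_{i+1},Q_{i+1}$ by $P_{i+2},Q_{i+2},P_{i-1},Q_{i-1}$, respectively.
\end{lemma}

\begin{proof}
The top block is skew-symmetrized by $\operatorname{diag}(t,s,s,t)$ and has determinant $(st-1)^2=25$. The four exchange relations are instances of \eqref{eq:system}. Mutating at $1$ and then at $2$ produces the variables $(P_{i+2},Q_{i+2},P_{i+1},Q_{i+1},w)$ and the matrix
\[
\begin{pmatrix}0&0&s&-1\\0&0&-1&t\\-t&1&0&0\\1&-s&0&0\\0&d_{i+1}&0&d_i-td_{i+1}\end{pmatrix}.
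\]
Since $d_i-td_{i+1}=-d_{i+2}$, interchanging the first two indices with the next two gives $\Sigma_{i+1}$.
\end{proof}

We now find five elements of degree one. Put $z_0=P_{-1}$, $z_1=P_0$ and $z_2=P_1$, so that $Q_0=z_0z_2-z_1^2$. Define $z_3$ and $z_4$ by the linear system
\begin{equation}\label{eq:z}
P_2=z_0^2+z_1z_3+z_2z_4,\qquad P_{-2}=z_2^2-z_0z_3-z_1z_4,
\end{equation}
whose determinant is $Q_0$.

\begin{proposition}\label{prop:laurent}
The ring $S=\C[z_0,\dots,z_4]$ is a polynomial ring in five variables of degree one. If $\{Y_1,\dots,Y_4\}$ is the cluster of some $\Sigma_i$ or of one of its four mutations, then
\[
S\subset\C[Y_1^{\pm1},\dots,Y_4^{\pm1},w].
\]
\end{proposition}

\begin{proof}
The $z_j$ are homogeneous of degree one. The field they generate contains $P_{-2},\dots,P_2$. By \eqref{eq:system} it then contains $Q_{-1},Q_0,Q_1$ and $w$. So it is $F$, and the $z_j$ are algebraically independent.

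By Theorem \ref{thm:cluster}(1), the elements $z_0,z_1,z_2$ are Laurent in every seed, and $z_3,z_4$ are Laurent in every seed containing $Q_0$. Among $\Sigma_0$ and its four mutations, this leaves only the cluster $\{P_0,P_1,Q_1,Q_2\}$. Solving \eqref{eq:z} and using $z_1P_{-2}=z_0^3+Q_{-1}$, we get
\[
Q_0z_4=z_0P_2+Q_{-1}-z_1z_2^2 .
\]
Since $z_1P_2=z_2^3+Q_1$, it follows that $Q_0(z_2z_4-P_2)=z_1Q_1+z_2Q_{-1}$. Multiply by $Q_1$ and use $Q_{-1}Q_1=Q_0^3+z_1w$ and $Q_0Q_2=Q_1^2+z_2w$. After cancelling $Q_0$, this gives
\[
Q_1(P_1z_4-P_2)=P_0Q_2+P_1Q_0^2 .
\]
Thus $z_4$ is Laurent in the remaining seed, and so is $z_3=(P_2-z_0^2-P_1z_4)/P_0$. By Theorem \ref{thm:cluster}(2), all the $z_j$ are Laurent in every seed.

It remains to exclude negative powers of $w$. Each seed defines a $w$-adic valuation on $F$. No right-hand side in \eqref{eq:system} is divisible by $w$. So after any of these mutations the new variable has order zero, and the residues of the new cluster still generate the residue field. Hence all the seeds in the statement define the same valuation. Every $P_i$ and $Q_i$ has order zero for it, so the $z_j$ have nonnegative order by \eqref{eq:z}.
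\end{proof}

\section{Construction of the degenerations}\label{sec:deg}

Fix $k$, and keep the notation of \eqref{eq:lin}--\eqref{eq:lattice}. Consider the vectors
\begin{align*}
u_1&=(-a,-a,c,0,0),& u_2&=(a',-b,-b,d,0),\\
u_3&=(0,a,-c,-c,d'),& u_4&=(0,0,b,-d,-d).
\end{align*}

\begin{lemma}\label{lem:val}
There are a total order on the group $\Lambda$ and a valuation $\nu\colon F^*\to\Lambda$, trivial on $\C^*$, with $\nu(w)=(1,1,1,1,1)$ and
\[
\begin{array}{llll}
\nu(P_k)&=(0,0,0,c,c),\qquad&\nu(Q_{k-1})&=(0,a,a,a,a),\\
\nu(P_{k+1})&=(0,0,0,0,d),&\nu(Q_k)&=(0,0,b,b,b),\\
\nu(P_{k+2})&=(a,0,0,0,0),&\nu(Q_{k+1})&=(a,0,0,c,c),\\
\nu(P_{k+3})&=(b,b,0,0,0),&\nu(Q_{k+2})&=(b,b,0,0,d),\\
&&\nu(Q_{k+3})&=(c,c,c,0,0),\\
&&\nu(Q_{k+4})&=(d,d,d,d,0).
\end{array}
\]
\end{lemma}

\begin{proof}
Assign the listed values to the five variables of $\Sigma_{k+1}$. They lie in $\Lambda$ and are linearly independent. Given an order on $\Lambda$, we obtain a valuation by sending a Laurent polynomial in these variables to the least value of its monomials.

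For six of the relations \eqref{eq:system}, the next table gives the value of the first term on the right minus that of the second. It is computed from the listed vectors using \eqref{eq:lin}.
\[
\begin{array}{rl|l}
P_kP_{k+2}&=P_{k+1}^p+Q_{k+1}&u_1+u_3\\
P_{k+1}P_{k+3}&=P_{k+2}^q+Q_{k+2}&u_2+u_4\\
Q_kQ_{k+2}&=Q_{k+1}^q+P_{k+1}w^b&u_2\\
Q_{k+1}Q_{k+3}&=Q_{k+2}^p+P_{k+2}w^c&u_3\\
Q_{k-1}Q_{k+1}&=Q_k^p+P_kw^a&u_1\\
Q_{k+2}Q_{k+4}&=Q_{k+3}^q+P_{k+3}w^d&u_4
\end{array}
\]
Up to sign, the first four differences are the images of the columns of $B_{k+1}$, which has rank $4$. So $u_1,\dots,u_4$ are linearly independent, and we choose the order so that they are all positive. In each row the second term then has the smaller value. Reading the rows in turn gives the stated values of $P_k$, $P_{k+3}$, $Q_k$, $Q_{k+3}$, $Q_{k-1}$ and $Q_{k+4}$.
\end{proof}

\begin{proposition}\label{prop:semigroup}
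For every $l\ge0$, the set $\nu(S_l\setminus\{0\})$ consists of all elements of $\Gamma$ of degree $l$.
\end{proposition}

\begin{proof}
For $j=0,\dots,4$, consider the following cluster.
\[
\begin{array}{c|l}
j&\text{cluster}\\ \hline
0&P_k,\ P_{k+1},\ Q_{k-1},\ Q_k\\
1&P_k,\ P_{k+1},\ Q_k,\ Q_{k+1}\\
2&P_{k+1},\ P_{k+2},\ Q_{k+1},\ Q_{k+2}\\
3&P_{k+2},\ P_{k+3},\ Q_{k+2},\ Q_{k+3}\\
4&P_{k+2},\ P_{k+3},\ Q_{k+3},\ Q_{k+4}
\end{array}
\]
The middle three belong to $\Sigma_k,\Sigma_{k+1},\Sigma_{k+2}$, and the outer two to mutations of $\Sigma_k$ and $\Sigma_{k+2}$. By Lemma \ref{lem:val}, the four values in row $j$ are linearly independent and lie in the hyperplane $v_j=0$. The $j$-th coordinate of $\nu(w)$ is $1$.

Expand a nonzero $f\in S_l$ in the $j$-th cluster and $w$. Distinct Laurent monomials have distinct values, so $\nu(f)$ is the value of one monomial of $f$. Its $j$-th coordinate is the exponent of $w$ in that monomial, which is nonnegative by Proposition \ref{prop:laurent}. As this holds for all $j$, we have $\nu(f)\in\Gamma$.

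By \eqref{eq:delta}, each variable of $\Sigma_{k+1}$ has the same degree as its value. Hence $\nu(f)$ has degree $l$. Gaussian elimination on leading monomials shows that $\nu$ takes exactly $\dim S_l=\binom{l+4}{4}$ values on $S_l\setminus\{0\}$. By Lemma \ref{lem:hilb}, this is the number of elements of $\Gamma$ of degree $l$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We use the standard construction of a degeneration from a valuation (cf.\ \cite{And}). Choose homogeneous $f_1,\dots,f_r\in S$ whose values generate $\Gamma$ and whose leading coefficients in $\Sigma_{k+1}$ are $1$. By Proposition \ref{prop:semigroup}, they generate $S$.

Write $R(X_k)=\C[\Gamma]$ as the quotient of $\C[T_1,\dots,T_r]$ by finitely many binomials $T^\alpha-T^\beta$. For each of them, repeated subtraction of leading terms gives
\[
f^\alpha-f^\beta=\sum_\theta c_\theta f^\theta,
\]
where each $f^\theta$ has the same degree as $f^\alpha$ and a larger value. Choose a linear form $\lambda\colon\Lambda\to\Z$ that is positive on the finitely many differences $\nu(f^\theta)-\nu(f^\alpha)$. Let $\mathcal R$ be the quotient of $\C[\tau][T_1,\dots,T_r]$ by the polynomials
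\[
T^\alpha-T^\beta-\sum_\theta c_\theta\,\tau^{\lambda(\nu(f^\theta)-\nu(f^\alpha))}\,T^\theta .
\]
This family is $\mathbb G_m$-equivariant. Its fiber at $\tau=0$ is $R(X_k)$, and every other fiber surjects onto $S$. Since $R(X_k)$ and $S$ have the same Hilbert function, semicontinuity shows that these surjections are isomorphisms and that $\mathcal R$ is flat over $\C[\tau]$.

Adjoin variables of degree one and put $\cX=\Proj\mathcal R[z_5,\dots,z_n]\to\bA^1$. The special fiber is $X$, and its complement is $\bP^n\times\mathbb G_m$. The fibers are normal, so $\cX$ is normal. For sufficiently divisible $N$, the sheaf $\cO_\cX(N)$ is invertible; let $H$ be a corresponding Cartier divisor. Then $NK_\cX+(n+1)H$ is linearly trivial away from $X$. Since $X$ is a prime principal divisor, it is linearly trivial on $\cX$. Hence $K_\cX$ is $\Q$-Cartier.

The space $X$ is well-formed because $X_k$ is. If $a,b,c,d>1$, its singular locus is the union of the four strata $\{x_i=x_{i+1}=0\}$ with $0\le i\le3$. Moreover, by \eqref{eq:lattice}, a vector in $\Lambda\cap\{0,1\}^5$ has all its entries equal. This proves (1) and (2).
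\end{proof}

\section{A converse to the cone construction}

In this section $X=\bP(a_0,\dots,a_n)$ is a degeneration of $\bP^n$, and $n\ge3$.

\subsection{Necessary conditions}

\begin{proposition}\label{prop:nec}
\begin{enumerate}
\item The Hilbert series of $R(X)$ is $(1-t)^{-n-1}$.
\item If $\cO_X(h)$ is invertible outside a closed set of codimension at least $3$, then $m\mid h$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\cX$ be the total space of a smoothing. It is klt by inversion of adjunction \cite[Theorem 5.50]{KM}. After a base change, the generic fiber is a projective space; let $L$ be the closure of a hyperplane in it. After shrinking the base we have $(n+1)L\sim-K_\cX$, so $L$ is $\Q$-Cartier.

On a klt variety, the sheaf of a $\Q$-Cartier Weil divisor is Cohen--Macaulay \cite[Corollary 5.25]{KM}. So $\cO_\cX(kL)$ is flat over the base and restricts to $\cO_X(km)$. For $k\ge0$ the latter has no higher cohomology, which gives (1).

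For (2), let $\iota\colon U\to X$ be the open set on which $\mathcal F=\cO_X(h)$ is invertible, and let $U_j$ be its $j$-th infinitesimal neighborhood in $\cX$. The sheaf $\cO_\cX(hL)$ restricts to $\mathcal F^{\otimes m}$ on $U$, so it is invertible along $U$. An $m$-th root of a unit lifts uniquely through a nilpotent thickening. Applied to transition functions, this gives compatible line bundles $\mathcal F_j$ on the $U_j$ extending $\mathcal F|_U$.

As $\mathcal F$ is Cohen--Macaulay and $X\setminus U$ has codimension at least $3$, we have $\iota_*(\mathcal F|_U)=\mathcal F$ and $R^1\iota_*(\mathcal F|_U)=0$. Hence the sequences
\[
0\to\mathcal F\to\iota_*\mathcal F_{j+1}\to\iota_*\mathcal F_j\to0
\]
are exact, and the $\iota_*\mathcal F_j$ form a flat formal deformation of $\mathcal F$. It is algebraizable by Grothendieck's existence theorem. The generic fiber of the resulting sheaf is Cohen--Macaulay of rank one on $\bP^n$, so it is $\cO(k)$ for some $k\in\Z$. Constancy of Hilbert polynomials now gives
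\[
k=c_1(\mathcal F)\cdot(L|_X)^{n-1}=\frac{hm^{n-1}}{a_0\cdots a_n}=\frac hm .\qedhere
\]
\end{proof}

For $i\ne j$, let $g_{ij}$ be the greatest common divisor of $m$ and all the $a_k$ with $k\ne i,j$. Let $G$ be the graph on $\{0,\dots,n\}$ with an edge $ij$ whenever $g_{ij}>1$. Part (3) below extends \cite[Lemma 2.6]{CL}, which treats threefolds with singularities of type $A$ in codimension two.

\begin{corollary}\label{cor:graph}
\begin{enumerate}
\item The $g_{ij}$ with $i<j$ are pairwise coprime and have product $m$. The components of the singular locus are the strata $\{x_i=x_j=0\}$, where $ij$ is an edge of $G$.
\item In lowest terms, $\delta_i=r_i/\ell_i$ with $\ell_i=\prod_{j\ne i}g_{ij}$. Moreover $\prod_ir_i=m$ and $r_i\ell_i\mid m$.
\item $\sum_i(\delta_i-1)^2=2\sum_{i<j}(g_{ij}^2-1)\delta_i\delta_j$.
\end{enumerate}
\end{corollary}

\begin{proof}
By well-formedness, the numbers $\gcd(a_k:k\ne i,j)$ are pairwise coprime, and each is coprime to $a_ia_j$. Let $h$ be their product. Then $\cO_X(h)$ is invertible at each point with at most two vanishing coordinates, so $m\mid h$. Every prime dividing a weight divides $m$, and (1) follows.

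We also get $\gcd(a_i,m)=m/\ell_i$. Since $\prod\ell_i=m^2$ and $\prod\delta_i=1/m$, we have $\prod r_i=m$. Thus $r_i$ and $\ell_i$ are coprime divisors of $m$, proving (2).

For (3), Proposition \ref{prop:nec}(1) and Molien's formula give
\[
\frac1{(1-e^{-s})^{n+1}}=\frac1m\sum_{\zeta^m=1}\ \prod_i\frac1{1-\zeta^{a_i}e^{-s\delta_i}} .
\]
Multiply by $s^{n+1}e^{-(n+1)s/2}$ and compare coefficients of $s^2$. The left side gives $-(n+1)/24$, and the term $\zeta=1$ gives $-\sum\delta_i^2/24$. Another root contributes only if $\zeta^{g_{ij}}=1$ for some edge $ij$, and then $\zeta^{a_i+a_j}=1$. The total contribution of that edge is
\[
\delta_i\delta_j\sum_{\xi^{g_{ij}}=1,\ \xi\ne1}\frac1{(1-\xi)(1-\xi^{-1})}=\delta_i\delta_j\,\frac{g_{ij}^2-1}{12}.
\]
Together with $\sum\delta_i=n+1$, this proves (3).
\end{proof}

Two singular components meet in dimension $n-3$ exactly when the corresponding edges share a vertex. Edges that meet pairwise either lie in a triangle or have a common vertex. We treat these cases in turn.

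\subsection{Triangles}

\begin{proposition}\label{prop:triangle}
If every edge of $G$ lies in $\{0,1,2\}$, then $X$ is one of the spaces in Theorem \ref{thm:DLT}.
\end{proposition}

\begin{proof}
The numbers $\delta_3,\dots,\delta_n$ are integers. Let $W$ be their product, and put
\[
\sigma=\delta_0+\delta_1+\delta_2=3-\sum_{i\ge3}(\delta_i-1).
\]
Since $\sigma>0$, the list of these integers that exceed $1$ is empty, $(2)$, $(3)$ or $(2,2)$.

For $\{i,j,k\}=\{0,1,2\}$, Corollary \ref{cor:graph}(2) shows that $e_i=g_{jk}/r_i$ is an integer. We have $e_0e_1e_2=W$, $a_i=e_ir_i^2$ and $g_{jk}^2\delta_j\delta_k=e_i/W$. So Corollary \ref{cor:graph}(3) reads
\[
e_0+e_1+e_2=\frac W2\Bigl(\sigma^2-3+\sum_{i\ge3}(\delta_i^2-1)\Bigr).
\]
The right side is $9$ for the list $(3)$ and $8$ for the list $(2,2)$. Both contradict $e_0+e_1+e_2\le W+2$. Hence, up to order, $(e_0,e_1,e_2)$ is $(1,1,1)$ or $(1,1,2)$. Since $m=Wr_0r_1r_2$ and $a_0+a_1+a_2=\sigma m$, these are the two families of Theorem \ref{thm:DLT}, with $(a,b,c)=(r_0,r_1,r_2)$.
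\end{proof}

\subsection{Stars}

\begin{proposition}\label{prop:star}
If every edge of $G$ contains the vertex $0$, then $G$ has at most two edges.
\end{proposition}

Suppose instead that there are at least three edges, so that $\eps=1/m\le1/30$. We have $\ell_0=m$, hence $a_0=r_0=1$ and $\delta_0=\eps$. Let $I=\{i\ge1:\delta_i\ne1\}$ and $\mu_i=r_i\ell_i$. For $i\in I$, the number $\mu_i$ is a divisor of $m$ greater than $1$, and
\begin{equation}\label{eq:star}
\prod_{I}\delta_i=1,\qquad \sum_I(\delta_i-1)=1-\eps,\qquad \prod_I\mu_i=m^2 .
\end{equation}
Corollary \ref{cor:graph}(3) becomes
\begin{equation}\label{eq:Phi}
\Phi:=\sum_I(\delta_i-1)^2=2\eps\sum_I(\mu_i-1)-1+\eps^2 .
\end{equation}
We bound $\Phi$ from below by counting monomials of degree one, and from above by divisibility. Let $\eta\ge1$ be the number of indices with $\delta_i>1$, and put
\[
\Psi=\sum_{\delta_i>1}\bigl(\delta_i-\tfrac43\bigr)^2 .
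\]

\begin{lemma}\label{lem:lower}
If $\eta=1$, then $\Phi>2$. If $\eta\ge2$, then $\Phi\ge\frac43-\frac23\eps+\Psi$. If $\eta=2$, then moreover $\Psi\ge\frac12(1-\eps)^2$.
\end{lemma}

\begin{proof}
Number the variables so that $\delta_1\le\dots\le\delta_l$ are the values below $1$ with index in $I$, and put $y_j=1-\delta_j$. Because $a_0=1$, the $n+1$ monomials in $R(X)_1$ correspond to the monomials in $x_1,\dots,x_n$ of degree at most $1$. The monomial $1$ and the single variables account for $n+1-\eta$ of these. So exactly $\eta$ of them have at least two factors; call them \emph{composite}. They involve only $x_1,\dots,x_l$, and in particular $\delta_1\le\frac12$.

If $\eta=1$, then by \eqref{eq:star} the unique $\delta_i>1$ satisfies $\delta_i-1\ge\frac32-\eps$, so $\Phi>2$. From now on assume $\eta\ge2$.

Let $\eta_j$ count the composite monomials whose last variable is $x_j$, and put $T_j=9y_j^2+6y_j-\eta_j$. Applying $(\delta-1)^2=(\delta-\frac43)^2+\frac23(\delta-1)-\frac19$ to each $\delta_i>1$ and using \eqref{eq:star}, we find
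\[
\Phi=\Psi+\tfrac23(1-\eps)+\tfrac19\sum_{j=1}^lT_j .
\]
We must show that $\sum T_j\ge6$.

The function $f(\delta)=\delta-1-\log\delta$ is nonnegative and convex, and it decreases on $(0,1]$. By \eqref{eq:star}, we have $\sum_If(\delta_i)<1$. All restrictions on the $\delta_i$ below follow from this inequality and
\[
f(\tfrac12)>0.193,\quad f(\tfrac13)>0.431,\quad f(\tfrac14)>0.636,\quad f(\tfrac15)>0.809,\quad f(\tfrac17)>1 .
\]
For example, $\delta_1>\frac17$. Also, no composite monomial involves three distinct variables, since $3f(\frac13)>1$.

\smallskip
\noindent\textbf{Claim.} $T_j\ge0$ for $j\ge2$.

Suppose first that $\delta_j>\frac12$. The monomials counted by $\eta_j$ are the $x_i^ex_j$ with $e\ge1$ and $e\delta_i\le y_j<\frac12$. On $[\frac17,\frac12]$ we have $\delta f(\delta)\ge1/(6+9\delta)$, because the left side is concave, the right side is convex, and the inequality holds at both endpoints. Therefore
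\[
\eta_j\le y_j\sum_{i\in I,\ \delta_i\le y_j}\frac1{\delta_i}\le y_j(6+9y_j)\sum_If(\delta_i)\le 9y_j^2+6y_j .
\]

Now suppose that $\delta_j\le\frac12$. Then $9y_j^2+6y_j>5$, so it suffices to prove $\eta_j\le5$. If $\delta_1>\frac13$, all composite monomials have two factors, so $\eta_j\le j\le5$. If $\delta_1\le\frac13$, then $j\le3$, and there are two cases.
\begin{itemize}
\item If $j=3$, then $\delta_1>\frac14$ and $\delta_2>\frac13$. The only candidates are $x_1x_3$, $x_2x_3$, $x_3^2$, $x_1^2x_3$ and $x_1x_3^2$.
\item If $j=2$, then $\delta_1>\frac15$ and $\delta_1+\delta_2>\frac12$. The only candidates are $x_1x_2$, $x_2^2$, $x_1^2x_2$, $x_1x_2^2$, $x_2^3$ and $x_1^3x_2$. The last two cannot both occur, as $f(\frac13)+f(\frac14)>1$.
\end{itemize}
This proves the claim.

\smallskip
Let $\kappa=\lfloor1/\delta_1\rfloor\in\{2,\dots,6\}$. Then $\eta_1=\kappa-1$ and $y_1\ge1-1/\kappa$. For $\kappa=3,4,5,6$ this gives $T_1\ge6$. For $\kappa=2$, the assumption $\eta\ge2$ forces $y_1+y_2\ge1$, while $\eta_1+\eta_2\le3$. Hence $T_1+T_2\ge\frac92+6-3>6$. In both cases $\sum T_j\ge6$.

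In both cases we also have $\sum y_j\ge\frac23$. If $\eta=2$, it follows that $\sum_{\delta_i>1}(\delta_i-\frac43)\ge1-\eps$, which gives the last assertion.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:star}]
Lemma \ref{lem:lower} gives $\Phi>1.3$ in all cases. For the upper bounds we use the following fact. If some numbers in $[1,N]$ have product $N^jC$, where $j\in\Z_{\ge0}$ and $1\le C\le N$, then the sum of their excesses over $1$ is at most $j(N-1)+C-1$. Indeed, moving two of the numbers apart while fixing their product increases their sum.

Renumber $I$ so that $\mu_1\ge\mu_2\ge\cdots$. If $\mu_1<m$, then every $\mu_i$ is at most $m/2$. Taking $(N,j,C)=(m/2,2,4)$ and using \eqref{eq:Phi}, we get $\Phi\le(1+\eps)^2<1.3$. Hence $\mu_1=m$.

Put $M=m/\mu_2=\mu_3\mu_4\cdots\ge2$. Suppose that $M=2$. Then $|I|=3$, and none of the three $\delta_i$ is an integer, so $\delta_3=\frac12$. By \eqref{eq:star}, $\delta_1\delta_2=2$ and $\delta_1+\delta_2=\frac72-\eps$, whence $\Phi=\frac72-5\eps+\eps^2$. But \eqref{eq:Phi} gives $\Phi=2-2\eps+\eps^2$. This forces $\eps=\frac12$, so in fact $M\ge3$.

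If $1\le K\le M$ and $K^2\le m$, apply the same fact to $\mu_2,\mu_3,\dots$ with $(N,j,C)=(m/K,1,K)$. We obtain
\begin{equation}\label{eq:upper}
\Phi\le1+\frac2K+2(K-3)\eps+\eps^2 .
\end{equation}
For $K=3$ this says $\Phi\le\frac53+\eps^2$. By Lemma \ref{lem:lower}, we then have $\eta\ge2$ and
\[
\Psi\le\tfrac13+\tfrac23\eps+\eps^2<0.36 .
\]
Since $\frac12(1-\eps)^2>0.46$, it follows that $\eta\ge3$. Since $(2-\frac43)^2>0.44$, no $\delta_i>1$ is an integer.

So at least three indices have $r_i>\ell_i\ge2$, and hence $\mu_i\ge6$. At least one more index in $I$ has $\delta_i<1$. Thus $M\ge12$, and $G$ has at least four edges, so $m\ge2\cdot3\cdot5\cdot7=210$. Now \eqref{eq:upper} with $K=12$ gives $\Phi\le\frac76+18\eps+\eps^2<1.26$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:converse} and Corollary \ref{cor:one}]
The spaces in Theorem \ref{thm:DLT} are degenerations of $\bP^n$ with $m\mid a_i$ for $i\ge3$. All edges of $G$ therefore lie in $\{0,1,2\}$, so (1) implies (2).

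Conversely, (2) says that any two edges of $G$ meet. If all the edges have a common vertex, there are at most two by Proposition \ref{prop:star}. So in every case the edges lie in a set of three vertices, and Proposition \ref{prop:triangle} gives (1).

Finally, if a degeneration has $a_0=1$, then every edge contains $0$, so (2) holds. The spaces of Theorem \ref{thm:DLT} with a weight equal to $1$ are those listed in Corollary \ref{cor:one}.
\end{proof}

\section{Applications}\label{sec:app}

Throughout this section, $(a,b,c,d)$ is a positive solution of \eqref{eq:main} and $X$ is the $n$-fold of Theorem \ref{thm:main}.

\subsection{Special test configurations}
In \cite[Theorem 1.17]{DLT}, the members of the first family of Theorem \ref{thm:DLT} with a weight equal to $1$ are shown to be special degenerations of $\bP^n$. Our whole family has this property, although its smallest weights are unbounded.

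\begin{corollary}
The space $X$ is the central fiber of a special test configuration of $\bP^n$.
\end{corollary}

\begin{proof}
The family $\cX\to\bA^1$ of Section \ref{sec:deg} is $\mathbb G_m$-equivariant and is a product away from $0$. Its polarization is proportional to $-K_\cX$. Since $X$ is klt, the pair $(\cX,X)$ is plt by inversion of adjunction.
\end{proof}

\subsection{Gorenstein degenerations}

\begin{corollary}
The degeneration $X$ is Gorenstein if and only if $abcd\mid n+1$. In that case it has canonical singularities.
\end{corollary}

\begin{proof}
The divisor $K_X$ is Cartier exactly when every weight divides $(n+1)m$. By \eqref{eq:delta}, this means that the pairwise coprime numbers $c$, $ad$ and $b$ all divide $n+1$. A Gorenstein klt variety is canonical.
\end{proof}

\subsection{Cyclic quotient singularities}

\begin{corollary}
The Gorenstein cyclic quotient singularity
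\[
\frac1{abcd}\bigl(bc^2d,\ cd,\ a^2d^2,\ ab,\ ab^2c\bigr)
\]
admits a smoothing with general fiber $\bA^5$.
\end{corollary}

\begin{proof}
This singularity is $\operatorname{Spec}R(X_k)$, and $\operatorname{Spec}\mathcal R\to\bA^1$ is such a smoothing.
\end{proof}

\end{document}
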